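\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ha}{H^{(1)\prime}_{\nu}}
\newcommand{\Hb}{H^{(2)\prime}_{\nu}}

\title{Error bounds of all orders and a convergent form for the uniform asymptotic expansion of the zeros of $J'_{\nu}(x)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olver's expansion for the positive zeros $j'_{\nu,m}$ of $J'_{\nu}(x)$ proceeds in inverse powers of $\nu^{2}$ and is uniform in $m$. Its coefficients are shown to be, up to sign, the moments of a positive measure. The Cauchy transform of this measure gives $j'_{\nu,m}$ exactly, for every $\nu>0$ and $m\geq1$. Explicit lower and upper error bounds follow at every order of truncation. For example, if $m\geq2$, the error after any odd number of terms has the sign of the first neglected term and is less than $1.032$ times as large. The expansion always diverges, but it is Borel summable. The associated continued fraction, whose coefficients are elementary, converges monotonically to $j'_{\nu,m}$, uniformly for $m\geq1$ and $\nu\geq\nu_{0}>0$.
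\end{abstract}

\section{Introduction and main result}

Let $x=j'_{\nu,m}$ ($m=1,2,3,\ldots$) be the $m$th positive zero of $J'_{\nu}(x)$, where $\nu>0$. For integer orders the squares of these numbers are Neumann eigenvalues of the unit disc. Olver \cite{Olver54} showed in 1954 that, as $\nu\to\infty$ and uniformly in $m$,
\begin{equation}\label{olver}
j'_{\nu,m}\sim\nu\sum_{s=0}^{\infty}\frac{z_{s}(\zeta)}{\nu^{2s}},
\qquad \zeta=\nu^{-2/3}\mathrm{a}'_{m},
\end{equation}
where $0>\mathrm{a}'_{1}>\mathrm{a}'_{2}>\cdots$ are the zeros of $\Ai'(x)$. Dunster \cite{DunsterA} gave recursions for the coefficients of (\ref{olver}), and for those of the companion expansion for the zeros of $J_{\nu}(x)$. In \cite{DunsterB} he bounded the error after three terms of the companion expansion, for $\nu\geq1$, by a proof that is partly numerical.

Much less is known for the zeros of the derivative. Elbert and Laforgia \cite{EL} found an upper bound in terms of $\mathrm{a}'_{m}$. Filonov, Levitin, Polterovich and Sher \cite{FLPS}, who point out the scarcity of uniform bounds, enclosed $j'_{\nu,m}$ by inverting the first terms of Debye's expansion of the phase. Their lower bound for $m=1$ requires $\nu\gtrsim1.2$. Error bounds of McMahon type, for fixed order and large $m$, are given in \cite{BKP}. We know of no error bound for any truncation of (\ref{olver}) beyond the leading term.

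Here we determine the error in (\ref{olver}) exactly, at all orders and for all $\nu>0$ and $m\geq1$. The main result is Theorem \ref{thm:main}. It is proved, with its two corollaries, in section \ref{sec2}. The proof rests on Theorems \ref{thm:sub} and \ref{thm:cont}, which are established in sections \ref{sec3} and \ref{sec4}, and on five lemmas whose proofs are collected in Appendix \ref{secA}. No step relies on numerical evaluation.

The method owes two ideas to earlier work. Nemes \cite{Nemes} continued the phase function to the imaginary axis of the argument, for fixed order, to show that McMahon's expansion is enveloping when $|\nu|<\frac12$. We continue in the order instead. Loeffel, Martin, Simon and Wightman \cite{LMSW} summed the perturbation series of the anharmonic oscillator by showing that its eigenvalues are Pick functions, that is, analytic self-maps of the upper half-plane. Castillo \cite{Castillo} has recently applied Pick functions to ultraspherical zeros.

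To describe the coefficients, define for $z>1$
\begin{equation}\label{rho}
p=(z^{2}-1)^{1/2},\qquad \rho(z)=p-\arctan p,\qquad
\gamma(z)=\frac{3}{8p}+\frac{7}{24p^{3}}-\frac{7}{72\rho(z)},
\end{equation}
so that $\rho'(z)=p/z$. For $\zeta<0$ the leading coefficient $z_{0}=z_{0}(\zeta)>1$ is the solution of
\[
\rho(z_{0})=\rho_{0}:=\tfrac23|\zeta|^{3/2}.
\]
With $p_{0}=(z_{0}^{2}-1)^{1/2}$, the next two are
\begin{equation}\label{z1}
z_{1}=-\frac{z_{0}\gamma(z_{0})}{p_{0}}
\end{equation}
and
\begin{equation}\label{z2}
\begin{split}
z_{2}=\frac{z_{0}}{p_{0}}\biggl\{&\frac{21}{128p_{0}^{3}}+\frac{869}{640p_{0}^{5}}+\frac{315}{128p_{0}^{7}}+\frac{1463}{1152p_{0}^{9}}-\frac{1463}{31104\rho_{0}^{3}}\\
&+\frac{z_{0}z_{1}(3p_{0}^{2}+7)}{8p_{0}^{5}}-\frac{z_{1}^{2}}{2z_{0}^{2}p_{0}}\biggr\}.
\end{split}
\end{equation}
All the later ones are likewise rational in $z_{0}$, $p_{0}$ and $\rho_{0}$. We shall use (\ref{olver}) only for fixed $\zeta$, with $\nu\to\infty$ through the values $(\mathrm{a}'_{m}/\zeta)^{3/2}$.

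\begin{lemma}\label{lem:gamma}
For $z>1$ we have $\gamma(z)\leq5/(18p)$ and $\gamma(z)\leq\frac15\{3\rho(z)\}^{-1/3}$.
\end{lemma}

Our main result is the following.

\begin{theorem}\label{thm:main}
For each $\zeta<0$ there are a number $\nu_{c}=\nu_{c}(\zeta)>0$, with
\begin{equation}\label{beta}
\nu_{c}^{2}<\beta(\zeta):=\min\left\{\left(\frac{\mathrm{a}'_{1}}{\zeta}\right)^{3},\ \frac{2^{4/3}}{5\zeta^{2}}\right\},
\end{equation}
and a positive measure $\mu_{\zeta}$ on $(-\infty,\nu_{c}^{2}]$, which have these properties.
\begin{enumerate}
\item[(i)] If $\nu>0$, $m\geq1$ and $\zeta=\nu^{-2/3}\mathrm{a}'_{m}$, then $\nu>\nu_{c}$ and
\begin{equation}\label{rep}
\frac{j'_{\nu,m}}{\nu}=z_{0}(\zeta)-\int\frac{d\mu_{\zeta}(t)}{\nu^{2}-t}.
\end{equation}
\item[(ii)] For $s=1,2,3,\ldots$
\begin{equation}\label{moments}
z_{s}(\zeta)=-\int t^{s-1}\,d\mu_{\zeta}(t).
\end{equation}
\item[(iii)] As $s\to\infty$ with $\zeta$ fixed,
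\begin{equation}\label{late}
z_{s}(\zeta)\sim(-1)^{s}\frac{z_{0}}{2\pi p_{0}}\,\frac{(2s-2)!}{(2\pi+2\rho_{0})^{2s-1}}.
\end{equation}
\end{enumerate}
\end{theorem}

In the two corollaries $\nu>0$ and $m\geq1$ are arbitrary, and $z_{s}=z_{s}(\nu^{-2/3}\mathrm{a}'_{m})$. We write
\begin{equation}\label{chi}
E_{n}=\frac{j'_{\nu,m}}{\nu}-\sum_{s=0}^{n-1}\frac{z_{s}}{\nu^{2s}},\qquad
\chi=\frac{\beta(\zeta)}{\nu^{2}}=\min\left\{\left(\frac{\mathrm{a}'_{1}}{\mathrm{a}'_{m}}\right)^{3},\ \frac{2^{4/3}}{5(\mathrm{a}'_{m})^{2}\nu^{2/3}}\right\}.
\end{equation}
Thus $\chi\leq1$, and $1/(1-\chi)$ is read as $+\infty$ if $\chi=1$.

\begin{corollary}\label{cor:bounds}
For odd $n$ we have $z_{n}<0$ and
\begin{equation}\label{odd}
0<\left(1-\frac{z_{n+1}}{\nu^{2}z_{n}}\right)^{-1}<\frac{E_{n}}{z_{n}\nu^{-2n}}<\frac{1}{1-\chi}.
\end{equation}
For even $n\geq2$
\begin{equation}\label{even}
\frac{z_{n}}{\nu^{2n}}+\frac{z_{n+1}}{(1-\chi)\nu^{2n+2}}<E_{n}<\frac{z_{n}}{\nu^{2n}}.
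\end{equation}
\end{corollary}

\begin{corollary}\label{cor:conv}
The series (\ref{olver}) diverges, but it is Borel summable to $j'_{\nu,m}$. Its Jacobi continued fraction exists, with all $c_{k}>0$, and
\begin{equation}\label{cf}
j'_{\nu,m}=\nu z_{0}-\cfrac{\nu c_{0}}{\nu^{2}-d_{0}-\cfrac{c_{1}}{\nu^{2}-d_{1}-\cfrac{c_{2}}{\nu^{2}-d_{2}-\cdots}}}\,.
\end{equation}
The convergents decrease to $j'_{\nu,m}$. For every $\nu_{0}>0$ the convergence is uniform for $\nu_{0}\leq\nu<\infty$ and $m=1,2,3,\ldots$.
\end{corollary}

The coefficients in (\ref{cf}) are rational functions of the $z_{s}$, found by matching powers of $\nu^{-2}$ with (\ref{olver}). The first are $c_{0}=-z_{1}$, $d_{0}=z_{2}/z_{1}$ and $c_{1}=(z_{1}z_{3}-z_{2}^{2})/z_{1}^{2}$.

\begin{remark}
Since $\mathrm{a}'_{1}=-1.01879\cdots$ and $\mathrm{a}'_{2}=-3.24819\cdots$, we have $1/(1-\chi)<1.032$ for all $m\geq2$ and $\nu>0$. For $m=1$ we have $\chi<0.486\,\nu^{-2/3}$. Hence $\chi=1$ occurs only if $m=1$ and $\nu<0.34$. The bounds always remain true with the smaller number $\nu_{c}^{2}/\nu^{2}<1$ in place of $\chi$.
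\end{remark}

\begin{remark}
The expansion is not enveloping. Indeed (\ref{z2}) gives $z_{2}\sim\frac{1}{100}\zeta^{-3}<0$ as $\zeta\to0^{-}$, and whenever $z_{2}<0$ the lower bound in (\ref{odd}) shows that $|E_{1}|$ exceeds $|z_{1}|\nu^{-2}$. The cause is the part of $\mu_{\zeta}$ on the positive axis. At $\nu=\nu_{c}$ two stationary points of a cylinder function coalesce at the turning point and become complex. Controlling their subsequent motion is the main task of section \ref{sec4}.
\end{remark}

We now introduce the functions used in the proof. For $\nu,x>0$ let $\phi(\nu,x)$ be the continuous phase of $\Ha(x)$ with $\phi(\nu,0^{+})=\frac12\pi$. We use the following standard facts; see \cite[\S10.18]{DLMF} and \cite[\S1]{FLPS}. The function $\phi$ is positive, it tends to infinity with $x$, and $\partial\phi/\partial x$ has the sign of $x-\nu$. Further, $j'_{\nu,m}>\nu$ and $\phi(\nu,j'_{\nu,m})=(m-\frac12)\pi$. For fixed $z>1$ Debye's expansion gives
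\begin{equation}\label{debye}
\phi(\nu,\nu z)=\nu\rho(z)+\frac{\pi}{4}+\frac{9p^{2}+7}{24p^{3}\nu}+\OO(\nu^{-2})\qquad(\nu\to+\infty).
\end{equation}

Similarly, for $\xi=\frac23a^{3/2}\geq0$ let $\psi(\xi)$ be the continuous phase of $-\Ai'(-a)+i\Bi'(-a)$ with $\psi(0)=\frac13\pi$. It is increasing, and
\begin{equation}\label{xim}
\psi(\xi_{m})=(m-\tfrac12)\pi,\qquad \xi_{m}:=\tfrac23|\mathrm{a}'_{m}|^{3/2}.
\end{equation}
Throughout, $Q$ is the open first quadrant, $\Log$ is the principal logarithm, and
\[
\Omega=\left\{u+iv:\ u>\tfrac12\arccos\left(-\tfrac12e^{-2|v|}\right)\right\}.
\]
The domain $\Omega$ contains the half-plane $u>\frac13\pi$ and is contained in the half-plane $u>\frac14\pi$.

\begin{lemma}\label{lem:psi}
The function $\psi$ extends to a conformal map of $\Re\xi>0$ onto $\Omega$, continuous up to the boundary. It satisfies $\Im\psi>0$ in $Q$, and $\Re e^{-2i\psi}=-\frac12$ on $i[0,\infty)$. As $\xi\to\infty$ in $\Re\xi\geq0$,
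\begin{equation}\label{psiasy}
\psi(\xi)=\xi+\frac{\pi}{4}+\frac{7}{72\xi}+\OO(\xi^{-3}).
\end{equation}
\end{lemma}

For complex order we work with the ratios
\begin{equation}\label{UV}
U(\nu,x)=\frac{2J'_{\nu}(x)}{\Ha(x)}=1+e^{-2i\phi},\qquad
V(\nu,x)=\frac{2J'_{\nu}(x)}{\Hb(x)}=1+e^{2i\phi}.
\end{equation}

\begin{lemma}\label{lem:zeros}
If $\nu\in Q$ or $\nu>0$, then $\Ha(\nu z)\neq0$ for $0\leq\arg z\leq\pi$, and $\Hb(\nu z)\neq0$ for $z>0$. If $\nu\in Q$, then every zero $j\neq0$ of $J'_{\nu}$ satisfies $0<\arg(j^{2})<2\arg\nu$.
\end{lemma}

\begin{lemma}\label{lem:imag}
For $\nu=i\tau$ with $\tau>0$,
\begin{equation}\label{imag}
U(i\tau,i\tau z)=\tfrac12-\tfrac12e^{-2\pi\tau}-iB(\tau,z),
\end{equation}
where $B$ is meromorphic for $\Re z>0$ and real for $z>0$. If $z\geq1$, then $0<B<\infty$ and $\Ha(\nu z)\neq0$. For all $z>0$ we have $\Hb(\nu z)\neq0$ and $|V(\nu,\nu z)|\leq1$.
\end{lemma}

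\begin{lemma}\label{lem:LG}
The following hold as $\nu\to\infty$ in $\overline{Q}$.
\begin{enumerate}
\item[(i)] $V(\nu,\nu z)-1=ie^{2i\nu\rho(z)}\{1+\OO(\nu^{-1})\}$, uniformly for $z$ in a small complex disc about any given point of $(1,\infty)$.
\item[(ii)] $V(\nu,\nu z)=\OO(1)$ for fixed $z\in(0,1)$.
\item[(iii)] $V(\nu,r)=i\{er/(2\nu)\}^{2\nu}\{1+\OO(\nu^{-1})\}$ for fixed $r>0$.
\end{enumerate}
Moreover $V(\nu,\nu z)\to0$ as $\nu\to0$ in $\overline{Q}$, for fixed $z>0$.
\end{lemma}

The term $-\frac12e^{-2\pi\tau}$ in (\ref{imag}) has a fixed sign, and it is absent for the Airy function. This leads to the following comparison of the two phases.

\begin{theorem}\label{thm:sub}
Let $z>0$. The function $\Phi(\nu,z)=\phi(\nu,\nu z)$ extends analytically to $\Re\nu>0$, takes its values in $\Omega$, and tends to $\frac12\pi$ as $\nu\to0^{+}$. For $\nu\in Q$
\begin{equation}\label{extra}
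\Re\Phi(\nu,z)<\tfrac34\pi\quad(z\leq1),\qquad V(\nu,\nu z)\notin(-\infty,0]\quad(z>1).
\end{equation}
For $k=0,1,2,\ldots$ and $\Re\nu>0$
\begin{equation}\label{Rk}
R_{k}(\nu,z):=\frac{\psi^{-1}(\Phi(\nu,z)+k\pi)}{\nu}=c+\int_{[0,\infty)}\frac{d\sigma(t)}{\nu^{2}+t},
\end{equation}
where the constant $c\geq0$ and the nonzero positive measure $\sigma$ depend on $k$ and $z$.
\end{theorem}

\begin{remark}
The proof of (\ref{rep}) uses only the equality $\phi(\nu,j'_{\nu,m})=\psi(\xi_{m})$. Theorem \ref{thm:main} and its corollaries therefore also hold for the zeros $y'_{\nu,m}$ of $Y'_{\nu}(x)$, with $\mathrm{a}'_{m}$ replaced by the $m$th negative zero of $\Bi'(x)$ and with $\beta(\zeta)$ unchanged.
\end{remark}

\section{Proof of Theorem \ref{thm:main} and its corollaries}\label{sec2}

Write $R=R_{0}$, and first let $\nu>0$. By Theorem \ref{thm:sub}, $\partial R/\partial\nu<0$, and $R\to\infty$ as $\nu\to0^{+}$. By the properties of $\phi$, $\partial R/\partial z>0$ for $z>1$, and $R\to\infty$ as $z\to\infty$.

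For $z>1$, (\ref{debye}) and (\ref{psiasy}) give $R=\rho(z)+\gamma(z)\nu^{-2}+o(\nu^{-2})$ as $\nu\to\infty$. Hence in (\ref{Rk}) we have $c=\rho(z)$, and $\sigma$ has total mass $\gamma(z)$. Consequently
\begin{equation}\label{Rbound}
\rho(z)<R(\nu,z)\leq\rho(z)+\gamma(z)\nu^{-2}\qquad(\nu>0,\ z>1).
\end{equation}
Since $0<R(\nu,1)<R(\nu,z)$ for every $z>1$, it follows that $R(\nu,1)\to0$ as $\nu\to\infty$.

Fix $\zeta<0$, and define $\nu_{c}$ as the unique solution of $R(\nu_{c},1)=\rho_{0}$. Since $\phi(\nu,\nu)<\frac12\pi$, we have
\begin{equation}\label{nuc}
\nu_{c}\rho_{0}<\xi_{1},
\end{equation}
which is the first bound in (\ref{beta}). For the second, choose $z$ with $\rho(z)=\frac14\rho_{0}$. Then (\ref{Rbound}) gives $\rho_{0}<\frac14\rho_{0}+\gamma(z)\nu_{c}^{-2}$, and so by Lemma \ref{lem:gamma}
\[
\nu_{c}^{2}<\tfrac15\left(\tfrac34\rho_{0}\right)^{-4/3}=\frac{2^{4/3}}{5\zeta^{2}}.
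\]

For $\nu>\nu_{c}$ let $Z(\nu)$ be the unique solution in $(1,\infty)$ of $R(\nu,Z)=\rho_{0}$, that is, of
\begin{equation}\label{Zdef}
\phi(\nu,\nu Z(\nu))=\psi(\nu\rho_{0}).
\end{equation}
The function $Z$ is real analytic and $Z'(\nu)>0$. By (\ref{Rbound}), $Z(\nu)\to z_{0}$ as $\nu\to\infty$. If $\zeta=\nu^{-2/3}\mathrm{a}'_{m}$, then $\nu\rho_{0}=\xi_{m}$. In that case $\nu>\nu_{c}$ by (\ref{nuc}), and $Z(\nu)=j'_{\nu,m}/\nu$ by (\ref{xim}). The central step is the following.

\begin{theorem}\label{thm:cont}
The function $Z$ continues analytically from $(\nu_{c},\infty)$ to all of $Q$, where it satisfies $0<\arg Z(\nu)<\pi-\arg\nu$.
\end{theorem}

By reflection, $w\mapsto Z(\sqrt{w})$ is thus a Pick function which is analytic off $(-\infty,\nu_{c}^{2}]$ and real on $(\nu_{c}^{2},\infty)$. It has the finite limit $z_{0}$ as $w\to+\infty$. Its Nevanlinna representation therefore takes the form
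\begin{equation}\label{Zrep}
Z(\nu)=z_{0}-\int\frac{d\mu_{\zeta}(t)}{\nu^{2}-t},
\end{equation}
with a positive measure $\mu_{\zeta}$ on $(-\infty,\nu_{c}^{2}]$. This proves part (i).

We next find the tail of $\mu_{\zeta}$. Let $z$ lie in a small disc about $z_{0}$, and let $\nu\in\overline{Q}$ be large. By Lemma \ref{lem:LG}(i) and (\ref{debye}), $\Phi$ extends to these values, with
\begin{equation}\label{Phiasy}
\Phi(\nu,z)=\nu\rho(z)+\tfrac14\pi+\OO(\nu^{-1}).
\end{equation}
By (\ref{psiasy}) and Rouch\'e's theorem, the equation $\Phi(\nu,z)=\psi(\nu\rho_{0})$ has exactly one root in the disc, and this root is $z_{0}+\OO(\nu^{-2})$. It is continuous in $\nu$, analytic for $\nu\in Q$, and equal to $Z(\nu)$ near the real axis. It therefore equals $Z(\nu)$ for all large $\nu\in Q$, and extends $Z$ continuously to $\nu=i\tau$ for large $\tau$.

At $\nu=i\tau$ take real parts in $U=1+e^{-2i\psi}$. From (\ref{imag}) and Lemma \ref{lem:psi} we obtain
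\begin{equation}\label{ImB}
\Im B(\tau,Z(i\tau))=\tfrac12e^{-2\pi\tau}.
\end{equation}
By (\ref{imag}), (\ref{Phiasy}) and Cauchy's estimate,
\[
\frac{\partial B}{\partial z}=2\frac{\partial\Phi}{\partial z}e^{-2i\Phi}
=2\tau\rho'(z_{0})e^{2\tau\rho_{0}}\{1+\OO(\tau^{-1})\}
\qquad\text{when } z-z_{0}=\OO(\tau^{-2}).
\]
Integrate this along the segment from $\overline{Z(i\tau)}$ to $Z(i\tau)$. Since $B$ is real on the real axis, (\ref{ImB}) gives
\[
\Im Z(i\tau)=\frac{z_{0}}{4p_{0}\tau}e^{-\lambda\tau}\{1+\OO(\tau^{-1})\},\qquad \lambda:=2\pi+2\rho_{0}.
\]
The Stieltjes inversion formula now shows that, for $t=-\tau^{2}$ and large $\tau$,
\begin{equation}\label{tail}
d\mu_{\zeta}(t)=\frac{z_{0}}{2\pi p_{0}}e^{-\lambda\tau}\{1+\OO(\tau^{-1})\}\,d\tau .
\end{equation}

In particular $\mu_{\zeta}$ has infinite support and finite moments. Expanding the kernel in (\ref{Zrep}) gives, for $n\geq1$,
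\begin{equation}\label{remainder}
Z(\nu)=z_{0}-\sum_{s=1}^{n-1}\frac{1}{\nu^{2s}}\int t^{s-1}d\mu_{\zeta}(t)-\frac{1}{\nu^{2n}}\int\frac{t^{n-1}\,d\mu_{\zeta}(t)}{1-t/\nu^{2}}.
\end{equation}
The last integral is bounded as $\nu\to+\infty$. Comparison with (\ref{olver}) along the sequence $\nu=\xi_{m}/\rho_{0}$ proves (\ref{moments}). Finally, (\ref{late}) follows from (\ref{moments}) and (\ref{tail}), because a bounded range of $t$ contributes only $\OO(C^{s})$. This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:bounds}]
Let $n$ be odd. By (\ref{moments}), $z_{n}<0$, and $t^{n-1}d\mu_{\zeta}(t)/|z_{n}|$ is a probability measure with mean $z_{n+1}/z_{n}$. By (\ref{remainder}), $E_{n}/(z_{n}\nu^{-2n})$ is the mean of $(1-t/\nu^{2})^{-1}$ under this measure. On $(-\infty,\nu_{c}^{2}]$ that function is positive, strictly convex and less than $1/(1-\chi)$. Jensen's inequality gives (\ref{odd}). For even $n$, apply (\ref{odd}) to $E_{n+1}=E_{n}-z_{n}\nu^{-2n}$.
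\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conv}]
Divergence follows from (\ref{late}). By (\ref{moments}) the Borel transform is
\[
\sum_{s=1}^{\infty}\frac{z_{s}u^{2s-1}}{(2s-1)!}=-\int\frac{\sinh(u\sqrt{t})}{\sqrt{t}}\,d\mu_{\zeta}(t).
\]
By (\ref{tail}) the integral is analytic for $|\Im u|<\lambda$. For $u>0$ its modulus is at most $|z_{1}|ue^{\nu_{c}u}$. Since $\nu>\nu_{c}$, Fubini's theorem and (\ref{Zrep}) show that its Laplace transform at $\nu$ is $Z(\nu)-z_{0}$.

For (\ref{cf}) we use the following theorem of Stieltjes and Carleman (see \cite{Simon,Wall}). Suppose a positive measure $\tilde\mu$ on $[0,\infty)$ has infinite support, and its moments satisfy $\sum_{k\geq1}M_{k}^{-1/(2k)}=\infty$. Then its Jacobi fraction exists and has $c_{k}>0$, and for $w>0$ the convergents increase to $\int(w+u)^{-1}d\tilde\mu(u)$.

Take for $\tilde\mu$ the image of $\mu_{\zeta}$ under $u=\nu_{c}^{2}-t$, and take $w=\nu^{2}-\nu_{c}^{2}$. By (\ref{tail}), $M_{k}\leq C^{k+1}(2k)!$, so the theorem applies. A translation of the variable only shifts the coefficients $d_{k}$. Thus (\ref{cf}) holds, with decreasing convergents.

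The errors of the convergents are continuous in $\nu$, and none exceeds $\nu z_{0}-j'_{\nu,m}$. By (\ref{odd}) with $n=1$, (\ref{z1}) and Lemma \ref{lem:gamma},
\[
\nu z_{0}-j'_{\nu,m}<\frac{5}{18(1-\chi)}\left(\frac{1}{\nu p_{0}}+\frac{1}{\nu p_{0}^{2}}\right).
\]
Since $\rho(z)\leq\frac13p^{3}$, we have $p_{0}\geq(3\xi_{m}/\nu)^{1/3}$. Hence the right side tends to zero as $\nu+m\to\infty$ with $\nu\geq\nu_{0}$. On any remaining compact set of $(\nu,m)$ the convergence is uniform by Dini's theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:sub}}\label{sec3}

By Lemma \ref{lem:zeros} and complex conjugation, neither $\Ha(\nu z)$ nor $\Hb(\nu z)$ vanishes when $\Re\nu>0$ and $z>0$. The relation $e^{2i\Phi}=\Ha(\nu z)/\Hb(\nu z)$ therefore continues $\Phi$ to this half-plane. The continuation is jointly continuous in $\nu$ and $z$, and $\Phi(\bar\nu,z)=\overline{\Phi(\nu,z)}$.

The conditions $|1+e^{2i\varphi}|<1$ and $\Re e^{-2i\varphi}<-\frac12$ are equivalent. They hold precisely when $\varphi$ lies in
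\[
\Delta=\left\{u+iv:\ \tfrac14\pi<u<\tfrac34\pi,\ \cos2u<-\tfrac12e^{-2v}\right\}
\]
or in one of its translates by a multiple of $\pi$. We have $\frac12\pi\in\Delta\subset\Omega$. The closure $\overline{\Delta}$ lies in the open strip $\frac14\pi<u<\frac34\pi$.

\emph{The case $z>1$.} By Lemma \ref{lem:imag}, $\Phi$ is continuous for $\Re\nu\geq0$, $\nu\neq0$. By Lemma \ref{lem:LG} it tends to an odd multiple of $\frac12\pi$ at the origin. This limit is $\frac12\pi$, because $0<\phi(\nu,x)<\pi$ for $x<y'_{\nu,1}$, and $y'_{\nu,1}$ has a positive limit as $\nu\to0^{+}$.

On the positive imaginary axis $\Re e^{-2i\Phi}<-\frac12$ by (\ref{imag}), so that $\Phi\in\Delta$ there by continuity. By symmetry, $\Phi\in\Omega$ on the whole imaginary axis. Lemma \ref{lem:LG}(i) gives $\Phi=\nu\rho(z)+\OO(1)$. Thus $\Phi\to\infty$ as $\nu\to\infty$, and $\Re\Phi$ is bounded below.

Consider the values of $\Phi$ in $\Re\nu>0$ that lie in the connected set $\mathbb{C}\setminus\Omega$. They form a relatively open subset, by the open mapping theorem. They also form a closed subset, by the behaviour of $\Phi$ on the imaginary axis and at infinity. They do not fill $\mathbb{C}\setminus\Omega$, since $\Re\Phi$ is bounded below. Hence there are no such values, and $\Phi\in\Omega$.

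Next, $V(\nu,\nu z)$ is bounded and continuous on $\overline{Q}$. On the real axis $|V-1|=1$. On the imaginary axis $|V|\leq1$, and $\Im V\geq0$ because $V-1=1/(U-1)$ and $B>0$. So the boundary values lie in
\[
X=\{V:\ |V-1|\leq1\}\cup\{V:\ |V|\leq1,\ \Im V\geq0\}.
\]
This compact set is star-shaped, and hence polynomially convex. The Phragm\'en--Lindel\"of principle, applied to polynomials in $V$, shows that $V\in X$ throughout $Q$. As $V$ is not constant, its values lie in the interior of $X$, which does not meet $(-\infty,0]$.

\emph{The case $z\leq1$.} Letting $z\to1^{+}$ in the first case gives $\phi(\nu,\nu)\geq\frac13\pi$ for $\nu>0$. Hence for $z\leq1$ and $\nu>0$ we have $\frac13\pi\leq\Phi<\frac12\pi$, and so $|V|=2\cos\Phi\leq1$. By Lemma \ref{lem:imag}, $|V|\leq1$ on the imaginary axis too.

If $z<1$, then $V$ is bounded and continuous on $\overline{Q}$ by Lemma \ref{lem:LG}. Therefore $|V|\leq1$ in $Q$, and by continuity this also holds for $z=1$. By connectedness $\Phi\in\overline{\Delta}$ for $\nu\in Q$, which gives the first part of (\ref{extra}). Since $V\to0$ as $\nu\to0^{+}$, we have $\Phi\to\frac12\pi$ from below. So $\Phi$ is a nonconstant map of the half-plane into $\overline{\Omega}$, and its values lie in $\Omega$.

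\emph{The representation.} Since $\Omega+\pi\subset\Omega$, the function $\psi^{-1}(\Phi+k\pi)$ maps the right half-plane into itself. It is real on the positive axis. Nevanlinna's representation of such a function is $c\nu+\nu\int_{[0,\infty)}(\nu^{2}+t)^{-1}d\sigma(t)$, with $c\geq0$ and $\sigma\geq0$. Here $\sigma\neq0$, because the function tends to $\xi_{k+1}>0$ as $\nu\to0^{+}$. This proves (\ref{Rk}).

\section{Proof of Theorem \ref{thm:cont}}\label{sec4}

We write (\ref{Zdef}) as an equation between logarithms. We then show that its solutions $x=\nu Z$ cannot leave the sector
\[
D_{\nu}=\{x:\ \arg\nu<\arg x<\pi\}.
\]

\subsection{The two logarithms}

For $\xi\in\overline{Q}$, other than the points $\xi_{m}$, define
\begin{equation}\label{Lambda}
\Lambda(\xi)=-2i\psi(\xi)+\Log\left(1+e^{2i\psi(\xi)}\right).
\end{equation}
Since $|e^{2i\psi}|\leq1$, this is a continuous logarithm of $1+e^{-2i\psi}$, and
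\begin{equation}\label{Lneg}
\Im\Lambda\leq\tfrac12\pi-2\Re\psi<0.
\end{equation}
On $[0,\xi_{1})$ we have $\Lambda=\ln(2\cos\psi)-i\psi$, and in particular $\Lambda(0)=-\frac13\pi i$. On $[\xi_{1},\infty)$ we have $\psi\geq\frac12\pi$. Together with (\ref{Lneg}), these facts give
\begin{equation}\label{limsup}
\limsup_{\xi\to\xi_{*}}\Im\Lambda(\xi)\leq-\psi(\xi_{*})\qquad(\xi_{*}\geq0).
\end{equation}

Now let $\arg\nu\leq\arg x\leq\pi$. By Lemma \ref{lem:zeros} there is a branch of $\log\Ha(x)$, jointly continuous for $0\leq\arg\nu<\frac12\pi$, whose imaginary part is $\phi$ when $\nu$ and $x$ are positive. For $\nu\in Q$ we use Hadamard's product to define
\begin{equation}\label{logJ}
\log\{2J'_{\nu}(x)\}=(\nu-1)\log(\tfrac12x)-\log\Gamma(\nu)+\sum\Log\left(1-x^{2}/j^{2}\right).
\end{equation}
The sum is over the squares of the nonzero zeros of $J'_{\nu}$, with multiplicity, and $\log\Gamma$ is real on the positive axis. By Lemma \ref{lem:zeros}, $x^{2}/j^{2}$ is never positive. The sum is thus the logarithm of the product obtained by continuation along the segment $[0,x]$, and so it is jointly continuous. Put
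\[
L(\nu,x)=\log\{2J'_{\nu}(x)\}-\log\Ha(x).
\]
This is an analytic logarithm of $U$. It extends continuously to $\nu>0$, $0<x<j'_{\nu,1}$, where
\begin{equation}\label{Lreal}
L=\ln(2\cos\phi)-i\phi.
\end{equation}
We shall study the equation
\begin{equation}\label{key}
L(\nu,x)=\Lambda(\nu\rho_{0})\qquad(\nu\in Q).
\end{equation}

\subsection{No solution has $\arg x=\arg\nu$}\label{ray1}

Suppose that $x=\nu z$ solves (\ref{key}), with $z>0$. Exponentiation gives $\psi(\nu\rho_{0})=\Phi(\nu,z)+k\pi$ for some integer $k$.

If $z\leq1$, then $k\geq0$, because $\Re\psi>\frac14\pi$ and $\Re\Phi<\frac34\pi$. If $z>1$, we use the identity
\[
L(\nu,\nu z)=-2i\Phi(\nu,z)+\Log V(\nu,\nu z).
\]
Indeed, by (\ref{extra}) both sides are continuous logarithms of $U$ on the connected set $Q\times(1,\infty)$, and they have the same limits where (\ref{Lreal}) applies. Comparison with (\ref{Lambda}) then shows that $k=0$.

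In both cases $R_{k}(\nu,z)=\rho_{0}$. This is impossible, since $\Im R_{k}<0$ in $Q$ by (\ref{Rk}).

\subsection{No solution has $\arg x=\pi$}\label{ray2}

Fix $r>0$, and let $\ell(\nu)=L(\nu,re^{\pi i})$. The continuation formulas \cite[\S10.11]{DLMF} give
\begin{equation}\label{turn}
\Ha(ye^{\pi i})=e^{-\pi i\nu}\Hb(y),\qquad U(\nu,ye^{\pi i})=-e^{2\pi i\nu}V(\nu,y).
\end{equation}
We first record the behaviour of $\ell$ at the boundary of $Q$.

For $\nu=i\tau$ with $\tau\geq0$ we have $|\Ha(r)|=e^{\pi\tau}|\Hb(r)|$, and neither side vanishes, by the Wronskian. Thus $e^{\ell}$ is continuous up to this axis, and
\begin{equation}\label{bdA}
\Re e^{\ell}\leq e^{-\pi\tau}-e^{-2\pi\tau}\leq\tfrac14\qquad(\nu=i\tau).
\end{equation}

For $\nu>0$ the imaginary part of $\log\Ha(re^{\pi i})$ is $-\pi\nu-\phi(\nu,r)$. This follows from (\ref{turn}), the branch being fixed by $\Ha(x)\sim(i/2\pi)\Gamma(\nu+1)(2/x)^{\nu+1}$ as $x\to0$. For $\nu\in Q$ and $x=re^{\pi i}$, every term of the sum in (\ref{logJ}) has positive imaginary part. Hence, as $\nu\to\nu_{*}>0$ from $Q$,
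\begin{equation}\label{bdB}
\liminf\Im\ell\geq2\pi\nu_{*}-\pi+\phi_{*},\qquad |e^{\ell}|\to2|\cos\phi_{*}|,
\end{equation}
where $\phi_{*}=\phi(\nu_{*},r)$. By Theorem \ref{thm:sub}, $\phi_{*}>\frac13\pi$.

Lastly, by (\ref{turn}) and Lemma \ref{lem:LG}(iii),
\begin{equation}\label{bdC}
\ell(\nu)=2\nu\Log\frac{er}{2\nu}+2\pi i\nu+\OO(1)\qquad(\nu\to\infty\text{ in }Q).
\end{equation}
In particular $\Re\ell\to-\infty$, and $e^{\ell}$ is bounded in $Q$.

\emph{Step 1: $\ell$ omits the value $\Lambda(0)=-\frac13\pi i$.} The set of $c\geq0$ for which $c-\frac13\pi i\in\ell(Q)$ is bounded and relatively open in $[0,\infty)$. We show that it is closed, and hence empty.

Suppose $\ell(\nu_{l})\to c-\frac13\pi i$ with $c\geq0$. By (\ref{bdC}) the sequence $\nu_{l}$ is bounded. By (\ref{bdA}) it has no limit point on $i[0,\infty)$, since $\Re e^{\ell}\to\frac12e^{c}$. At a limit point $\nu_{*}>0$, (\ref{bdB}) would give $\phi_{*}<\frac23\pi$, and then $e^{c}=2|\cos\phi_{*}|<1$, which is false. So the sequence has a limit point in $Q$, as required.

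\emph{Step 2: deformation in $\rho_{0}$.} Let $P$ be the set of $\varrho\geq0$ for which $\ell(\nu)-\Lambda(\nu\varrho)$ has a zero in $Q$. By (\ref{bdC}) this function is never identically zero, so $P$ is relatively open by Hurwitz's theorem. By Step 1, $0\notin P$. It suffices to show that $P$ is closed, for then it is empty.

Let $\ell(\nu_{l})=\Lambda(\nu_{l}\varrho_{l})$, with $\nu_{l}\in Q$ and $\varrho_{l}\to\varrho$. After passing to a subsequence, we must exclude three cases.

(a) $\nu_{l}\to i\tau$ with $\tau\geq0$. Then $\Re e^{\Lambda}\to\frac12$ by Lemma \ref{lem:psi}, contrary to (\ref{bdA}).

(b) $\nu_{l}\to\nu_{*}>0$. Put $\psi_{*}=\psi(\nu_{*}\varrho)\geq\frac13\pi$. From (\ref{limsup}) and (\ref{bdB}),
\[
2\pi\nu_{*}+\phi_{*}+\psi_{*}\leq\pi,\qquad|\cos\phi_{*}|=|\cos\psi_{*}|.
\]
These relations force $\phi_{*}=\psi_{*}$ and $\nu_{*}\leq\frac16$. Writing $\nu$ for $\nu_{*}$, we deduce that $\phi(\nu,\nu)\leq\phi_{*}\leq\frac12\pi-\pi\nu$. Therefore
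\[
J'_{-\nu}(\nu)=|\Ha(\nu)|\cos\{\phi(\nu,\nu)+\pi\nu\}\geq0.
\]
However, $J'_{-\nu}(\nu)=-J_{-\nu}(\nu)-J_{1-\nu}(\nu)$. For $0<\nu\leq\frac16$ both $J_{-\nu}(\nu)$ and $J_{1-\nu}(\nu)$ are positive, since their power series alternate with decreasing terms. This is a contradiction.

(c) $\nu_{l}\to\infty$. By (\ref{Lambda}) and (\ref{psiasy}), $\Lambda(\nu_{l}\varrho_{l})=-T_{l}+\OO(|\nu_{l}|)$, where
\[
T_{l}=-\ln\left|1+e^{2i\psi(\nu_{l}\varrho_{l})}\right|\geq-\ln2.
\]
By (\ref{bdC}), $T_{l}/|\nu_{l}|\to+\infty$. Hence $\psi(\nu_{l}\varrho_{l})$ lies within $\OO(e^{-T_{l}})$ of one of the points $(m-\frac12)\pi$, $m\geq1$. The open discs of radius $\frac16\pi$ about these points lie in $\Omega$, where $\psi^{-1}(w)-w$ is bounded. By Cauchy's estimate, $\nu_{l}\varrho_{l}$ lies within $\OO(e^{-T_{l}})$ of some $\xi_{m}$. So $\arg\nu_{l}=\OO(e^{-T_{l}})$, and (\ref{bdC}) gives $\Im\ell(\nu_{l})=2\pi|\nu_{l}|+\OO(1)$. This contradicts (\ref{Lneg}).

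Thus $P$ is empty, and (\ref{key}) has no solution with $\arg x=\pi$.

\subsection{Conclusion}

Let $\Sigma$ be the set of solutions $(\nu,x)$ of (\ref{key}) with $x\in D_{\nu}$. Bessel's equation and the Wronskian give
\[
\frac{\partial L}{\partial x}=\frac{2i(\nu^{2}-x^{2})}{\pi x^{3}J'_{\nu}(x)\Ha(x)},
\]
which does not vanish in $D_{\nu}$. So the projection $\Sigma\to Q$ is locally biholomorphic.

The projection is also proper. To see this, let $\nu$ range over a compact subset of $Q$. As $x\to0$ we have $U\to0$, so $L\to\infty$. As $x\to\infty$, put $y=xe^{-\pi i}$. Then $\Im y\leq0$, and $\arg y$ stays away from $-\pi$. Hankel's expansions give
\[
V(\nu,y)-1=ie^{2iy-\pi i\nu}\{1+o(1)\}.
\]
The modulus of this is at least $e^{\pi\Im\nu}\{1+o(1)\}$, and so it eventually exceeds a constant greater than $1$. By (\ref{turn}), $L=2iy+\OO(1)\to\infty$. The solutions therefore stay away from $x=0$ and $x=\infty$. By subsections \ref{ray1} and \ref{ray2} they also stay away from the sides of $D_{\nu}$.

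It follows that $\Sigma\to Q$ is a covering. Since $Q$ is simply connected, each component of $\Sigma$ is the graph of a function analytic in $Q$.

By (\ref{nuc}) we may choose $\nu_{1}$ with $\nu_{c}<\nu_{1}<\xi_{1}/\rho_{0}$. Then $\nu_{1}Z(\nu_{1})<j'_{\nu_{1},1}$. Let $\nu\in Q$ be close to $\nu_{1}$, and let $x=\nu Z(\nu)$. Since $Z'(\nu_{1})>0$, we have $x\in D_{\nu}$. The two sides of (\ref{key}) are logarithms of the same number, and by (\ref{Lreal}) they have the same limit at $\nu_{1}$. Hence $(\nu,x)\in\Sigma$.

The component of $\Sigma$ through these points continues $\nu Z(\nu)$ to all of $Q$, with values in $D_{\nu}$. By the identity theorem, the continuation agrees with the original function near the whole interval $(\nu_{c},\infty)$. The proof of Theorem \ref{thm:cont} is complete.

\appendix
\section{Proofs of Lemmas \ref{lem:gamma} and \ref{lem:psi}--\ref{lem:LG}}\label{secA}

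\begin{proof}[Proof of Lemma \ref{lem:gamma}]
Put $u=p^{2}$. The fourth convergent of Gauss's continued fraction \cite[\S4.25]{DLMF} gives $\arctan p\geq p(105+55u)/(105+90u+9u^{2})$. Hence
\[
\rho\leq\frac{p^{3}(35+9u)}{105+90u+9u^{2}},\qquad\text{and so}\qquad
\gamma\leq\frac{14+5u}{2p(35+9u)}\leq\frac{5}{18p}.
\]
These bounds also give
\[
3\rho\,(5\gamma)^{3}\leq\frac{(1+\frac{5}{14}u)^{3}}{(1+\frac{9}{35}u)^{2}(1+\frac67u)}
=\frac{1+\frac{15}{14}u+\frac{75}{196}u^{2}+\frac{125}{2744}u^{3}}{1+\frac{48}{35}u+\frac{621}{1225}u^{2}+\frac{486}{8575}u^{3}}\leq1,
\]
on comparing coefficients.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:psi}]
The argument is that used by Nemes \cite{Nemes} for Bessel phases of small order. The relations between Airy and Bessel functions \cite[\S9.6]{DLMF} give
\[
e^{2i\psi(\xi)}=K_{2/3}(\xi e^{-\pi i/2})/K_{2/3}(\xi e^{\pi i/2}).
\]
The function $K_{2/3}(w)$ has no zeros for $|\arg w|\leq\pi$ \cite[\S15.7]{Watson}. So $\psi$ is analytic for $\Re\xi>0$ and continuous for $\Re\xi\geq0$. Hankel's expansion gives (\ref{psiasy}). For $s>0$, \cite[Eq.~10.34.2]{DLMF} gives
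\[
e^{-2i\psi(is)}=e^{-2\pi i/3}-\pi i\,I_{2/3}(s)/K_{2/3}(s),
\]
and the last ratio increases from $0$ to $\infty$. By this and reflection, $\psi$ maps the imaginary axis homeomorphically onto $\partial\Omega$. The argument principle, applied on large half-discs with (\ref{psiasy}), shows that $\psi$ maps the half-plane conformally onto $\Omega$. As $\psi$ is real and increasing on the positive axis, it maps $Q$ onto the upper half of $\Omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:zeros}]
By \cite[Eq.~10.27.8]{DLMF}, the first assertion follows if $K'_{\nu}(\nu w)\neq0$ whenever $\theta=\arg w$ lies in $[-\frac12\pi,\frac12\pi]$. With $w=e^{t}$, the function $y(t)=K_{\nu}(\nu w)$ satisfies $y''=\nu^{2}(1+w^{2})y$. Suppose that $y'$ vanishes at some point. Integrate $d(\bar{y}y')$ along a path from this point to infinity on which $y$ decays exponentially. We obtain
\begin{equation}\label{green}
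\int|y'|^{2}\,\overline{dt}+\nu^{2}\int(1+w^{2})|y|^{2}\,dt=0.
\end{equation}
If $|\theta+\arg\nu|<\frac12\pi$, we may take the ray $\arg w=\theta$. This gives $\nu^{-2}A_{1}+A_{2}+e^{2i\theta}A_{3}=0$ with $A_{1},A_{2},A_{3}>0$. That is impossible if $\nu>0$ and $|\theta|<\frac12\pi$. It is also impossible if $\nu\in Q$ and $-\frac12\pi\leq\theta\leq0$, since the imaginary part is then negative. The case $\nu>0$, $\theta=\pm\frac12\pi$ is excluded because $J'_{\nu}$ and $Y'_{\nu}$ are real on the positive axis and have no common zero.

There remains the case $\nu\in Q$, $0<\theta\leq\frac12\pi$. The variable
\begin{equation}\label{eta}
\eta=(1+w^{2})^{1/2}+\ln\frac{w}{1+(1+w^{2})^{1/2}}
\end{equation}
maps $Q$ conformally onto the union of $Q$ and the strip $0<\Im\eta<\frac12\pi$ \cite[Chap.~10, \S8]{Olver97}. From the given point, move in the $\eta$-plane in the direction of $\bar\nu$ until the real axis is reached. Then follow the real axis to $+\infty$.

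On the first part $q\,dt=\nu\,d\eta>0$, where $q=\nu(1+w^{2})^{1/2}$. So both $\overline{dt}$ and $q^{2}dt$ are positive multiples of $q$, and $\Im q>0$. On the second part $dt>0$ and $\Im q^{2}>0$. The left side of (\ref{green}) therefore has positive imaginary part, a contradiction.

Finally, let $\nu\in Q$, $J'_{\nu}(j)=0$ and $y(r)=J_{\nu}(jr)$. Integration by parts gives
\[
j^{2}\int_{0}^{1}r|y|^{2}dr=\int_{0}^{1}r|y'|^{2}dr+\nu^{2}\int_{0}^{1}r^{-1}|y|^{2}dr,
\]
which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:imag}]
The functions $K=K_{i\tau}$ and $\tilde{I}=\frac12(I_{i\tau}+I_{-i\tau})$ are real on the positive axis, and $I_{i\tau}=\tilde{I}-i\pi^{-1}\sinh(\pi\tau)K$. By \cite[\S10.27]{DLMF}, $U=\pi ie^{-\pi\tau}I'_{i\tau}(\tau z)/K'(\tau z)$. This is (\ref{imag}), with
\[
B=-\pi e^{-\pi\tau}\tilde{I}'(\tau z)/K'(\tau z).
\]
Let $z>0$. If $K'(\tau z)\neq0$, then $\Re U<\frac12$. Hence $\Hb=(U-1)\Ha\neq0$ and $|V|=|U/(U-1)|<1$. If $K'(\tau z)=0$, then $\Hb\neq0$ by the Wronskian, and $V=1$.

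As functions of $t=\ln z$, both $K(\tau z)$ and $\tilde{I}(\tau z)$ satisfy $y''=\tau^{2}(z^{2}-1)y$. Since $K$ decays at infinity, $K'(\tau z)<0$ for $z\geq1$. By the Wronskian, $dB/dt$ is a positive multiple of $z^{2}-1$. It remains to show that $\tilde{I}'(\tau)>0$, where
\[
\tilde{I}'(\tau)=-e^{\pi\tau/2}\,\Im J'_{i\tau}(i\tau).
\]

Following Watson \cite[\S8.5]{Watson}, take Schl\"afli's integral for $J'_{\nu}(\nu)$ along the path $u=a+i\vartheta$, with $a\geq0$ and $\cosh a=\vartheta/\sin\vartheta$. On this path $F=u-\sinh u$ increases from $0$ to $\infty$ as $\vartheta$ goes from $0$ to $\pi$. Since $\sinh u\,du=-\coth(\frac12u)\,dF$, we get
\[
J'_{\nu}(\nu)=\frac1\pi\int_{0}^{\infty}e^{-\nu F}g\,dF,\qquad
g=-\Im\coth(\tfrac12u)=\frac{\sin^{2}\vartheta}{\vartheta-\sin\vartheta\cos\vartheta}.
\]
Here $\int g\,dF=[\Im\cosh u]=\pi$, so the formula extends by continuity to $\nu=i\tau$. Also $1/g=-(\vartheta\cot\vartheta)'$ has nonnegative Maclaurin coefficients, so $g$ is positive and strictly decreasing. Its sine transform is therefore positive, and $\Im J'_{i\tau}(i\tau)<0$.
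\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:LG}]
With $t=\ln z$, Bessel's equation is $y''=\nu^{2}fy$, where $f=1-z^{2}$. We use the Liouville--Green theorem \cite[Chap.~6, Thm.~11.1]{Olver97}. Take a path to $z=0$ or $z=\infty$ on which $\Re(\nu\int f^{1/2}dt)$ is nondecreasing. Then the solution asymptotic to $f^{-1/4}\exp(-\nu\int f^{1/2}dt)$ at the end of the path equals this expression, with relative error $\OO(\nu^{-1})$, along the whole path. The same holds for its derivative.

The implied constant depends on the variation of $\int f^{-1/4}(f^{-1/4})''dt$. The integrand is $\OO(z^{2})$ at $0$ and $\OO(z^{-1})$ at $\infty$. So the variation is uniformly bounded on the paths below, which keep away from $z=\pm1$. In each case the solution is identified by its behaviour at the end of the path.

For (i) take the paths $\rho\pm is$, $0\leq s<\infty$. These are admissible because $\Re\nu\geq0$. They give
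\[
\Ha(\nu z),\ \Hb(\nu z)=\left(\frac{2}{\pi\nu}\right)^{1/2}\frac{(z^{2}-1)^{1/4}}{z}\,e^{\pm i(\nu\rho+\pi/4)}\{1+\OO(\nu^{-1})\},
\]
and (i) follows on division.

For (ii) and (iii) put $w=iz$ in (\ref{eta}), where either $z\in(0,1)$ is fixed or $z=r/\nu$. Then $0\leq\Im\eta\leq\frac12\pi$, and $\Re\eta$ is negative and bounded away from $0$. Go vertically down to the real $\eta$-axis, and then along it to $+\infty$. This path is admissible for $\nu\in\overline{Q}$. With $\hat\eta=\eta-\frac12\pi i$ it gives
\[
\Hb(\nu z)=\left(\frac{2}{\pi\nu}\right)^{1/2}\frac{(1-z^{2})^{1/4}}{iz}\,e^{-\nu\hat\eta}\{1+\OO(\nu^{-1})\}.
\]
We also have
\[
J'_{\nu}(\nu z)=\frac{(1-z^{2})^{1/4}}{(2\pi\nu)^{1/2}z}\,e^{\nu\hat\eta}\{1+\OO(\nu^{-1})\}.
\]
This follows from Stirling's formula, together with the path from $z$ to $0$ when $z\in(0,1)$, or with the power series when $z=r/\nu$. Hence $V=ie^{2\nu\hat\eta}\{1+\OO(\nu^{-1})\}$. In the first case $\hat\eta<0$, which gives (ii). In the second $\hat\eta=\Log\{er/(2\nu)\}+\OO(\nu^{-2})$, which gives (iii).

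As $\nu\to0$ with $x=\nu z$ we have $x^{\pm\nu}\to1$. The power series then give $xJ'_{\nu}(x)\to0$ and $x\Hb(x)\to-2i/\pi$, so that $V\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKP} \'A.~Baricz, P.~Kumar and S.~Ponnusamy, \emph{Asymptotic behavior of zeros of Bessel function derivatives}, arXiv:2510.12353.

\bibitem{Castillo} K.~Castillo, \emph{Complete Bernstein functions and scaled ultraspherical zeros}, arXiv:2609.19186.

\bibitem{DunsterA} T.~M.~Dunster, \emph{Uniform asymptotic expansions for the zeros of Bessel functions}, arXiv:2310.16016.

\bibitem{DunsterB} T.~M.~Dunster, \emph{Error bounds for a uniform asymptotic approximation of the zeros of the Bessel function $J_{\nu}(x)$}, arXiv:2405.08208.

\bibitem{EL} \'A.~Elbert and A.~Laforgia, \emph{An upper bound for the zeros of the derivative of Bessel functions}, Rend. Circ. Mat. Palermo (2), 46 (1997), pp.~123--130.

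\bibitem{FLPS} N.~Filonov, M.~Levitin, I.~Polterovich and D.~A.~Sher, \emph{Uniform enclosures for the phase and zeros of Bessel functions and their derivatives}, SIAM J. Math. Anal., 56 (2024); arXiv:2402.06956.

\bibitem{LMSW} J.~J.~Loeffel, A.~Martin, B.~Simon and A.~S.~Wightman, \emph{Pad\'e approximants and the anharmonic oscillator}, Phys. Lett. B, 30 (1969), pp.~656--658.

\bibitem{Nemes} G.~Nemes, \emph{Proofs of two conjectures on the real zeros of the cylinder and Airy functions}, SIAM J. Math. Anal., 53 (2021); arXiv:2010.13069.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, https://dlmf.nist.gov/.

\bibitem{Olver54} F.~W.~J.~Olver, \emph{The asymptotic expansion of Bessel functions of large order}, Philos. Trans. Roy. Soc. London Ser. A, 247 (1954), pp.~328--368.

\bibitem{Olver97} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, A K Peters, Wellesley, MA, 1997.

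\bibitem{Simon} B.~Simon, \emph{The classical moment problem as a self-adjoint finite difference operator}, Adv. Math., 137 (1998), pp.~82--203.

\bibitem{Wall} H.~S.~Wall, \emph{Analytic Theory of Continued Fractions}, Van Nostrand, New York, 1948.

\bibitem{Watson} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
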